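# Double Phase Slips and Localized Chaos of Parametrically Excited Standing Waves on the Infinite Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granzow and Riecke found in simulations of coupled Ginzburg-Landau equations that phase slips in parametrically excited waves can come in cancelling pairs, and that these double phase slips can form a chaotic state confined to part of the system. We prove that the same equations have localized chaos of this kind on the infinite line, for an open set of coefficients. The double phase slips occur at a single hole in a spectrally stable standing wave. They come in bursts of one or two, and every two-sided sequence of burst lengths is realized. The topological entropy is therefore positive, and there are infinitely many periodic solutions. We show that the core of the hole obeys a Duffing equation with a time derivative of order one half, which represents the phase diffusion in the surrounding wave. This memory term produces the chaos. We do not show that the chaotic set is attracting.

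## 1. Introduction

A one-dimensional pattern gains or loses a wavelength through a phase slip, in which its amplitude passes through zero. In the real Ginzburg-Landau equation phase slips are transient events associated with the Eckhaus instability [1]. In the complex Ginzburg-Landau equation they can recur indefinitely, and the resulting interplay of holes and defects has been studied numerically and with reduced models [2].

Standing waves excited by parametric forcing behave differently. Granzow and Riecke [3,4] observed that a phase slip in such a wave can be undone almost at once by a second one. These double phase slips can repeat periodically or irregularly. In long systems the irregular activity can remain confined between quiescent regions, which they explained with a numerically measured phase diffusion coefficient. Later work treated defects in two dimensions [5]. The evidence in all of these papers is numerical, and [3] leaves the origin of the double phase slips open. We know of no proof that they occur in these equations.

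The closest rigorous results are those of Mielke and Zelik [6] and of Turaev and Zelik [7]. They construct chaotic pairs of solitons, and from these extensive space-time chaos, in a modulated Swift-Hohenberg equation and in a quintic Ginzburg-Landau equation with broken phase symmetry. Their solitons sit on a background whose spectrum is separated from the imaginary axis, and this permits a center manifold reduction. A standing wave on the line has no such gap, because its phase diffuses arbitrarily slowly.

In this paper we prove the existence of localized chaotic double phase slips despite the missing gap. In fact the slow diffusion supplies the chaos: the core has only two critical variables, but the surrounding wave retains a memory of every earlier slip.

Several ingredients are borrowed. The hole is the Ising wall of forced oscillatory media [8,9]. The use of pulse times as unknowns follows Elphick, Meron and Spiegel [10], and the matching of jumps follows Lin [11]. Chaos from slow feedback near a homoclinic loop goes back to Terman's work on bursting in ordinary differential equations [12]. Fractional oscillators with external forcing have been studied in [13]. The oscillator below is autonomous and is derived from the wave equations with a controlled error.

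Section 2 introduces the model and section 3 states the result. Section 4 determines the response of the wave to a prescribed motion of the core. Section 5 derives the core equation and constructs its periodic and chaotic solutions. Section 6 discusses the result and its limits.

## 2. The Model

The amplitudes of the two traveling waves satisfy [3,14]

$$
\begin{aligned}
A_T+sA_X&=dA_{XX}+aA+bB+cA(|A|^2+|B|^2)+gA|B|^2,\\
B_T-sB_X&=d^*B_{XX}+a^*B+b^*A+c^*B(|A|^2+|B|^2)+g^*B|A|^2 ,
\end{aligned}\tag{1}
$$

here for $X\in\mathbb R$. The group velocity $s$ and the forcing amplitude $b$ are real, and the other coefficients are complex. In the proofs we allow complex $b$. This is harmless, since a constant rotation $(A,B)\to(e^{i\theta}A,e^{-i\theta}B)$ replaces $b$ by $|b|$.

Put $A=U+iV$, $B=U-iV$, $Z=(U,V)\in\mathbb C^2$ and $\rho=|U|^2+|V|^2$. For a complex number $z=z_r+iz_i$ let
$[z]=\begin{pmatrix}z_r&-z_i\\ z_i&z_r\end{pmatrix}$.
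Then (1) becomes

$$
\begin{aligned}
Z_T&=[d]Z_{XX}+is[i]Z_X+\mathcal P(Z),\\
\mathcal P(Z)&=[a]Z+[b](U,-V)+\rho[2c+g]Z+(U^*V-UV^*)[-ig]Z .
\end{aligned}\tag{2}
$$

The polynomial $\mathcal P$ has real coefficients and commutes with $Z\to e^{i\phi}Z$. We seek solutions with $\operatorname{Re}Z$ odd and $\operatorname{Im}Z$ even in $X$, that is, with $B(X,T)=-A^*(-X,T)$.

We work near the point

$$
a=1+2i,\quad b=1,\quad c=-1-i,\quad d=1+i,\quad g=s=0,\tag{3}
$$

and denote the deviation of the coefficients from it by $\mu$. Throughout, $t=\tanh X$ and $S=\operatorname{sech}X$. At $\mu=0$ equation (2) has the standing wave $Z=(1,0)$ and the stationary hole $Z=(t,0)$.

The calculations are done for the family

$$
d=1+i,\quad g=0,\quad c=-d(1+i\eta),\quad b=1-\frac{\alpha_1+i\alpha_2}{d},\quad a=-2c-b ,\tag{4}
$$

with small real $\eta,\alpha_1,\alpha_2,s$. For this family, with $\alpha=(\alpha_1,\alpha_2)$,

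$$
[d]^{-1}Z_T=Z_{XX}+2(1-\rho)[1+i\eta]Z-V(1,1)+V\alpha+\tfrac{is}{2}[d]Z_X .\tag{5}
$$

## 3. Double Phase Slips at a Hole

By a *phase slip* we mean a zero of $A$ at which the map $(X,T)\mapsto A\in\mathbb R^2$ has nonzero Jacobian. At such a zero the phase difference across any surrounding interval jumps by $\pm2\pi$. A *double phase slip* is a pair of consecutive phase slips with opposite jumps. For our solutions the zeros of $B$ are the mirror images of those of $A$. We write $\langle X\rangle=(1+X^2)^{1/2}$.

**Theorem.** *There is a constant $C$ such that for every sufficiently small $\delta>0$ there are a nonempty open set of coefficients within $C\delta$ of (3) and a number $\Lambda\sim\ln(1/\delta)/(2\sqrt{30})$ with the following properties. Equations (1) have a spectrally stable, uniform, stationary standing wave $(A_0,B_0)$. For every sequence $(N_l)\in\{1,2\}^{\mathbb Z}$ they have a bounded classical solution on $\mathbb R^2$ with $B(X,T)=-A^*(-X,T)$ such that:*

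1. *All zeros of $A$ lie in $|X|\le C\delta$ and form double phase slips. The $j$-th pair occurs at the times $(\tau_j\pm\tau_*+o(1))/\delta$ as $\delta\to0$, where $\tau_*=\operatorname{arccosh}(7/2)/\sqrt{30}$.*
2. *The double phase slips are grouped in bursts, and burst $l$ contains exactly $N_l$ of them. Within a burst $\tau_j-\tau_{j-1}=\Lambda+O(1)$. Between bursts $1.1\Lambda\le\tau_j-\tau_{j-1}\le4\Lambda$. If $(N_l)$ is periodic, the solution can be chosen periodic in $T$.*
3. *There is a real phase $\phi(X,T)$ with $\phi(0,T)=0$ such that, for all $X$ and $T$,*
$$
|A-e^{i\phi}A_0\tanh X|+|\phi_X|+|A_T|\le C\delta\langle X\rangle^{-1/2}.
$$

*The time shifts of these solutions have compact closure under locally uniform convergence. On this closure the time shift has topological entropy at least $\delta\ln2/(6\Lambda)$.*

The two slips of a pair are thus closer to each other than to the next pair, by a factor of order $\ln(1/\delta)$. Statement 3 is the localization. Far from the core the amplitude and wavenumber are those of the standing wave, uniformly in time, and the phase at any fixed position stays bounded forever.

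## 4. Response of the Standing Wave

In this section the motion of the core is prescribed and we solve for everything else. The notation $\lesssim$ hides constants independent of $X$, $T$ and the small parameters.

### 4.1 Linearization

Let $L_-=-\partial_X^2-2S^2$ and $L_+=L_-+4t^2$. At $\mu=0$, real and imaginary perturbations of the hole evolve with

$$
\mathcal A_+=\begin{pmatrix}-L_+&L_-\\-L_+&-L_--2\end{pmatrix},\qquad
\mathcal A_-=\begin{pmatrix}-L_-&L_-\\-L_-&-L_--2\end{pmatrix},
$$

respectively. The $L_\pm$ are the classical Pöschl-Teller operators. On odd functions $L_+\ge3$ and $L_-\ge0$. Since $L_-S=-S$,

$$
\mathcal A_-(yS)=(y_1-y_2)(1,1)S\qquad(y\in\mathbb R^2).
$$

The hole therefore has a double zero eigenvalue with a Jordan block. We call $y$ the core amplitude and write $\Pi f=\frac12\int Sf\,dX$ for the projection onto it.

Setting $S=0$ and $t^2=1$ gives the linearizations $\mathcal A_\pm^\infty$ about the standing wave. The symmetric parts of their symbols are bounded above by $-k^2-\frac12$ for $\mathcal A_+^\infty$ and by $-k^2$ for $\mathcal A_-^\infty$. The eigenvalues of $\mathcal A^\infty_-(k)$ are $-1-k^2\pm\sqrt{1-k^4}$.

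Since $\mathcal A_+^\infty(0)$ is invertible, the standing wave continues to a real zero $Z_0(\mu)$ of $\mathcal P$, analytic in $\mu$. It remains spectrally stable. Indeed the symbol changes by $O(|\mu|(1+k^2))$, so only the simple eigenvalue near zero at small $k$ needs attention. This eigenvalue vanishes at $k=0$ by phase invariance, and its real part is even in $k$. Its real part is therefore $-(1+o(1))k^2$.

### 4.2 Linear Response

Let $C_\gamma$ be the space of continuous functions on $\mathbb R^2$ with finite norm

$$
\sup\langle X\rangle^{\gamma}|f|+\sup_{0<|Y|\le\langle X\rangle/2}\langle X\rangle^{\gamma+1/2}\,\frac{|f(X+Y,T)-f(X,T)|}{|Y|^{1/2}} ,
$$

where the suprema run over all $X$ and $T$. Multiplication maps $C_\gamma\times C_{\gamma'}$ into $C_{\gamma+\gamma'}$. If $|f|\lesssim\langle X\rangle^{-\gamma}$ and $|f_X|\lesssim\langle X\rangle^{-\gamma-1}$, then $f\in C_\gamma$.

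Let $G_\pm(X,\sigma)$ be the kernel of $e^{\sigma\mathcal A_\pm^\infty}$, which is even in $X$. The bounds on the symbols and Duhamel's formula give
$|\partial_k^N(k^je^{\sigma\mathcal A^\infty_-(k)})|\lesssim\sigma^{(N-j)/2}e^{-k^2\sigma/2}$,
and the same with an extra factor $e^{-\sigma/2}$ for $\mathcal A^\infty_+$. Hence, for all $j$ and $N$,

$$
|\partial_X^jG_\pm|\lesssim\sigma^{-(1+j)/2}(1+|X|/\sqrt\sigma)^{-N},\tag{6}
$$

again with the extra factor for $G_+$. The *response* to a source $h$ is $\psi=\int_0^\infty G(\sigma)*h(T-\sigma)\,d\sigma$.

**Lemma 1.** *The following maps are bounded.*

*(a) For $G_+$, and for the kernel of $\partial_T-\partial_X^2+2$, a source $h\in C_\gamma$ with $\gamma\ge0$ gives $\psi,\psi_X,\psi_{XX}\in C_\gamma$.*

*(b) For $G_-$, an odd source with $h,h_X\in C_{3/2}$ gives $\psi_1\in C_{-1/2}$ and $\partial_X\psi_1\in C_{1/2}$. Moreover $\partial_X^2\psi_1$, $\partial_X^3\psi_1$ and $\partial_X^j\psi_2$ for $0\le j\le3$ lie in $C_{3/2}$.*

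*Proof.* (a) Translation by $Y$ has norm $\lesssim\langle Y\rangle^{\gamma+1/2}$ on $C_\gamma$. With (6) this settles $\psi$ and $\psi_X$. For $j=2,3$ the kernel $\partial_X^jG$ has mean zero. Subtracting $h(X)$ under the convolution gives

$$
|\partial_X^jG*h|\lesssim\sigma^{1/4-j/2}e^{-\sigma/4}\langle X\rangle^{-\gamma-1/2}.
$$

The case $j=2$ bounds $\psi_{XX}$. To bound its increment over a distance $Y$, use $j=2$ for $\sigma<Y^2$ and $j=3$ for $\sigma>Y^2$.

(b) Since $h$ has mean zero, $h=W_X$ with $|W|\lesssim\langle X\rangle^{-1/2}$. We claim that

$$
|\partial_X^jG_-*h|=|\partial_X^{j+1}G_-*W|\lesssim\sigma^{1/4-j/2}(\langle X\rangle+\sqrt\sigma)^{-2},\qquad j=1,2,3.\tag{7}
$$

For $\sqrt\sigma\ge\langle X\rangle$ this follows directly from (6) and the bound on $W$. For $\sqrt\sigma\le\langle X\rangle$, subtract from $W$ its tangent line at $X$, which the kernel annihilates. At distances $|Y|\le\langle X\rangle/2$ the remainder is $\lesssim\langle X\rangle^{-2}|Y|^{3/2}$, which gives (7). Larger distances contribute $\lesssim\sigma^{-1-j/2}(\sqrt\sigma/\langle X\rangle)^3\langle X\rangle^{1/2}$, which is no larger.

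Integrating (7) as in (a) gives $\psi_X\in C_{1/2}$ and $\psi_{XX}\in C_{3/2}$. As $G_-*h$ is odd, the integral for $\psi$ converges too, and $\psi\in C_{-1/2}$. The source $h_X$ also has mean zero, so the same argument bounds $\psi_{XXX}$. Finally,

$$
(\partial_T-\partial_X^2+2)\psi_2=\partial_X^2\psi_1+h_2 .
$$

This equation has only one solution that is bounded in $T$ and polynomially bounded in $X$. Apply (a) to it and to its $X$-derivative. ∎

Let $\mathcal E=\{f\in C_{1/2}:f_X\in C_{3/2}\}$. We use two Banach spaces with the natural norms.

- $\mathcal X$ consists of pairs $\Phi=(r,n)$ of $\mathbb R^2$-valued functions. Here $r=(u,v)$ is odd, with $r\in\mathcal E$ and $r_{XX}\in C_{3/2}$. The function $n$ is even, with $\Pi n=0$, $n_1\in C_{-1/2}$, $\partial_Xn_1\in\mathcal E$, and $n_2,\partial_Xn_2,\partial_X^2n_2,n_T\in C_{3/2}$.
- $\mathcal Y$ consists of pairs $F=(F_+,F_-)$, with $F_+\in\mathcal E+C_{3/2}$ odd and $F_-\in C_{3/2}$ even.

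**Lemma 2.** *There is a bounded linear map $\mathcal G:\mathcal Y\to\mathcal X$, commuting with time shifts, such that $(r,n)=\mathcal GF$ solves*

$$
r_T=\mathcal A_+r+F_+,\qquad n_T=\mathcal A_-n+F_--S\,\Pi F_- .
$$

*Proof.* On odd functions the form $\mathcal Q=(u,L_+u)+(v,(L_-+1)v)$ is equivalent to the squared $H^1$ norm. Along $r_T=\mathcal A_+r$,

$$
\tfrac12\mathcal Q_T=-\|L_+u\|^2-(v,L_+u)-((L_-+1)v,(L_-+2)v)\le-\tfrac32\mathcal Q .\tag{8}
$$

Write $\mathcal A_+=\mathcal A_+^\infty+S^2\mathsf B$ with a constant matrix $\mathsf B$. Let $r^0$ be the $G_+$-response to $F_+$. It has the required bounds by Lemma 1(a), applied also to the derivative of the $\mathcal E$-part of $F_+$.

By (8), the equation $r^1_T=\mathcal A_+r^1+S^2\mathsf Br^0$ has a unique solution that is bounded in $H^1$ for all $T$. This solution is the $G_+$-response to $S^2\mathsf B(r^0+r^1)$. That source lies in $C_{3/2}$, because $H^1$ functions are Hölder continuous with exponent $\frac12$. Hence $r=r^0+r^1$ has the required bounds.

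For $n$ we use the Darboux factorization. With $M=\partial_X+t$ and $M^\dagger=-\partial_X+t$,

$$
M^\dagger M=L_-+1,\qquad MM^\dagger=1-\partial_X^2,\qquad MS=0 .
$$

It follows that $\mathcal A_-M^\dagger=M^\dagger\mathcal A_-^\infty$. Put $F^\perp=F_--S\,\Pi F_-$ and

$$
h(X)=\cosh X\int_X^\infty SF^\perp\,dX'.\tag{9}
$$

Then $M^\dagger h=F^\perp$, and $h$ is odd because $\Pi F^\perp=0$. For $X,Y\ge0$ the kernel $\cosh X/\cosh(X+Y)$ is $O(e^{-Y})$ and its $X$-derivative is $O(e^{-2X-Y})$. So $h$ and $h_X=th-F^\perp$ lie in $C_{3/2}$.

Let $\psi$ be the $G_-$-response to $h$, and put $n=M^\dagger\psi$. Then $n$ solves its equation and $\Pi n=0$. The spatial bounds follow from Lemma 1(b), and the equation bounds $n_T$. ∎

### 4.3 Nonlinear Response

Since $n_1$ may grow with $|X|$, it has to be treated as a phase. We write

$$
Z=e^{i\phi}(R+iI),\qquad\phi=tn_1,\qquad R=Z_0t+r,\qquad I=y(T)S+(S^2n_1,n_2).\tag{10}
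$$

As $t^2+S^2=1$, at $\mu=0$ this is $(t,0)+r+i(yS+n)$ to first order. With $\nabla=\partial_X+i\phi_X$, equation (2) becomes

$$
(\partial_T+i\phi_T)(R+iI)=([d]\nabla^2+is[i]\nabla)(R+iI)+\mathcal P(R+iI).
$$

We write its real and imaginary parts as

$$
r_T=\mathcal A_+r+F_+,\qquad y_TS+n_T=\mathcal A_-(yS+n)+F_- .\tag{11}
$$

The function $F(y,\Phi,\mu)$ defined in this way contains neither $y_T$ nor $r_T$. It is polynomial in $(y,\Phi)$ and analytic in $\mu$. Both $F$ and its derivative in $(y,\Phi)$ vanish at the origin.

For bounded continuous $y$ and $\Phi\in\mathcal X$ we have $F\in\mathcal Y$. To see this, note that the quantities

$$
I,\ I_X,\ I_{XX},\ R_X,\ R_{XX},\ \phi_{XX},\ n_T
$$

lie in $C_{3/2}$, while $R$ and $\phi_X$ lie in $C_0$. Because the coefficients in (2) are real, every term of the imaginary part contains a factor from this list. The only terms of the real part without such a factor are $-[d]\phi_X^2R$, $-s[i]\phi_XR$ and $\mathcal P(R)$. These lie in $\mathcal E$, since $\phi_X,r\in\mathcal E$ and $\mathcal P(\pm Z_0)=0$. The subtracted linear terms also belong to $\mathcal Y$, since $n_1$ enters $\mathcal A_-n$ only through $L_-n_1$.

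The contraction principle now gives a unique small solution $\Phi[y,\mu]$ of $\Phi=\mathcal GF(y,\Phi,\mu)$ whenever $\|y\|_\infty$ and $|\mu|$ are small. It is analytic in $(y,\mu)$, commutes with time shifts, and satisfies

$$
\|\Phi\|\lesssim|\mu|+\|y\|_\infty^2,\qquad\|D_y\Phi\|\lesssim|\mu|+\|y\|_\infty .\tag{12}
$$

Define $\mathcal R[y,\mu]=[d_0]^{-1}\Pi F_-$, where $d_0=1+i$, and put $x=y_2$, $z=y_1-y_2$. Then (10) is a classical solution of (2) provided that

$$
x_T=z+\mathcal R_1+\mathcal R_2,\qquad z_T=-2\mathcal R_2 .\tag{13}
$$

We will use two further properties. First, comparing $y$ with its time shifts in (12) shows that

$$
\Phi\text{ is Lipschitz in }T\text{ with constant }\lesssim(|\mu|+\|y\|_\infty)\operatorname{Lip}y.\tag{14}
$$

Second, $\mathcal R$ is continuous under locally uniform convergence of uniformly small $y$. Each Picard iterate for $\Phi$, with the derivatives occurring in $F$, has this property by dominated convergence in the integrals of section 4.2. The iterates converge uniformly in $y$.

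## 5. Dynamics of the Core

### 5.1 Effective Core Equation

For bounded Lipschitz $\xi$ define

$$
\mathcal D\xi(\tau)=\int_0^\infty\frac{\xi(\tau)-\xi(\tau-\sigma)}{\sigma^{3/2}}\,d\sigma .
$$

This is $2\sqrt\pi$ times the derivative of order one half. Put $\epsilon=\sqrt\delta$ and $\kappa=2\pi^{3/2}/9$.

**Proposition 3.** *Let $\nu$ lie in a bounded set, and take $\eta=\delta$ and $s=16\delta^3/\pi$ in (4). There is $\alpha=O(\delta)$ such that the following holds for all coefficients within $\delta^4$ of this member of the family. A linear change of variables, with $\tau=\delta T$, $x=\delta\xi$ and $z=O(\delta^2)$, turns (13) into*

$$
\xi'=\zeta+e_1,\qquad\zeta'=4\xi^3-18\xi-4+\epsilon(\nu\zeta-\kappa\mathcal D\xi)+e_2 .\tag{15}
$$

*The functionals $e_1,e_2$ commute with time shifts. On any fixed set of uniformly bounded, uniformly Lipschitz $(\xi,\zeta)$, they are $O(\epsilon^2)$ in the supremum norm and are continuous under locally uniform convergence.*

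*Proof.* We expand $\mathcal R$ under the assumptions $x,\alpha=O(\delta)$ and $z,\operatorname{Lip}y=O(\delta^2)$. A change of the coefficients by $\delta^4$ changes $\mathcal R$ by $O(\delta^4)$, so it suffices to treat (5). For $s=0$ complex conjugation of $Z$ is a symmetry, and $\mathcal R$ is odd in $y$. Up to $O(\delta^4)$, the Taylor series of $\mathcal R$ therefore has three parts: the term linear in $s$, the term cubic in $y$ at $\mu=0$, and the term linear in $y$ at $s=0$.

*The group velocity.* The last term of (5) contributes $\Pi(\frac s2S^2)(1,1)=\frac{\pi s}{8}(1,1)$, since $\int S^3=\pi/2$.

*The cubic term.* To second order in $y$,

$$
r_T=\mathcal A_+r-2|y|^2S^2t\,(1,1).
$$

The function $u_0=-XS^2/2$ satisfies $L_+u_0=-2S^2t$. The difference $r-|y|^2(u_0,0)$ is thus driven by $\partial_T|y|^2=O(\delta^3)$, and it is $O(\delta^3)$ by (8). The cubic term of $\mathcal R$ is

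$$
-y|y|^2\int(2tu_0S^2+S^4)\,dX=-y|y|^2\left(-\tfrac13+\tfrac43\right)=-2x^3(1,1)+O(\delta^4).
$$

*The linear term.* At $s=0$ and $y=0$ we have $\Phi=(\bar r,0)$, with $\bar r=(\bar u,\bar v)=O(\delta)$ independent of time. This is a real stationary hole. Linearizing (10) about it gives the imaginary perturbation

$$
m=yS+n+\hat m,\qquad\hat m=tn_1\bar r .
$$

The linearization of (5) is $m_T=\mathcal A_-m+[d]\mathcal Bm$. Here $\mathcal B$ is a multiplication operator, and up to $O(\delta^2)$ it equals

$$
\mathcal B_1m=2\eta S^2[i]m-4t\bar u\,m+m_2\alpha .
$$

The linear term of $\mathcal R$ is accordingly

$$
\Pi\mathcal B(yS)+\Pi\mathcal Bn+\Pi\mathcal B\hat m+\Pi[d]^{-1}(\mathcal A_--\partial_T)\hat m .\tag{16}
$$

By (12) and (14), $n=O(\delta^2)$, $\hat m=O(\delta^3)$ and $\hat m_T=O(\delta^4)$. The first term of (16) is a constant matrix applied to $y$. The others are $O(\delta^3)$, which is accurate enough for $\mathcal R_1$.

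For $\mathcal R_2$ we need one more order. The second component of $[d]^{-1}\mathcal A_-\hat m$ is $-(L_-+1)\hat m_2$, which $\Pi$ annihilates. Up to $O(\delta^4)$ only $\Pi(\mathcal B_1n)_2$ remains. In it we may replace $n$ by the response of Lemma 2 to the source $x(T)F^0(X)$, where $F^0=[d]\mathcal B_1(S,S)$. The first component of $F^0$ is

$$
F^0_1=(\alpha_1-\alpha_2)S-4\eta S^3 .
$$

This response is $\int_0^\infty\mathcal N(X,\sigma)x(T-\sigma)\,d\sigma$, with $\mathcal N=M^\dagger G_-(\sigma)*h$ and with $h$ obtained from $F^0$ by (9). The function $h$ is odd, exponentially decaying and $O(\delta)$.

For $\sigma\ge1$, the eigenvalues in section 4.1 and the fact that $\mathcal A_-^\infty(0)=\operatorname{diag}(0,-2)$ give

$$
e^{\sigma\mathcal A_-^\infty(k)}=e^{-k^2\sigma}\operatorname{diag}(1,0)+O(\sigma^{-1}e^{-k^2\sigma/2}).
$$

Fourier inversion yields

$$
G_-(\sigma)*h=(1,0)\,\frac{X}{4\sqrt\pi\,\sigma^{3/2}}\int X'h_1\,dX'+O(\delta\langle X\rangle^3\sigma^{-5/2}),
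$$

and this expansion may be differentiated in $X$.

Let $\Theta=M^\dagger X=Xt-1$. Then $M\Theta=X$, $\int\Theta S=0$ and $\int\Theta S^3=-\pi/3$. Consequently $\int Xh_1=\int\Theta F_1^0=4\pi\eta/3$, and

$$
\mathcal N=\tfrac{\sqrt\pi}{3}\,\eta\,\Theta\,\sigma^{-3/2}(1,0)+O(\delta\langle X\rangle^3\sigma^{-5/2}).
$$

The kernel $\Pi(\mathcal B_1\mathcal N)_2$ is therefore $-\frac{\pi^{3/2}}9\eta^2\sigma^{-3/2}+O(\delta^2\sigma^{-5/2})$ for $\sigma\ge1$. It is $O(\delta^2)$ for $\sigma\le1$. Writing $x(T-\sigma)=x(T)-(x(T)-x(T-\sigma))$, we obtain

$$
\Pi(\mathcal B_1n)_2=\text{const}\cdot x+\tfrac{\kappa}{2}\eta^2\mathcal Dx+O(\delta^2\operatorname{Lip}x),
$$

where the constant is of second order in $(\alpha,\eta)$.

*Choice of $\alpha$.* Collecting the three parts, (13) reads

$$
\begin{pmatrix}x\\z\end{pmatrix}_T=\mathsf A\begin{pmatrix}x\\z\end{pmatrix}+
\begin{pmatrix}O(\delta^3)\\4x^3-\pi s/4-\kappa\eta^2\mathcal Dx+O(\delta^4)\end{pmatrix}.
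$$

The constant matrix $\mathsf A(\alpha,\eta)$ is analytic. For $\eta=0$ we have $\bar r=0$, and to first order in $\alpha$,

$$
\mathsf A=\begin{pmatrix}\alpha_1+\alpha_2&1\\-2\alpha_2&0\end{pmatrix}.
$$

Its trace and determinant are independent functions of $\alpha$. By the implicit function theorem there is $\alpha=O(\delta)$ with $\operatorname{tr}\mathsf A=\delta\epsilon\nu$ and $\det\mathsf A=18\delta^2$.

Set $x=\delta\xi(\delta T)$ and $\mathsf A_{11}x+\mathsf A_{12}z=\delta^2\zeta(\delta T)$. Since $\mathsf A_{11}=O(\delta)$ and $\mathsf A_{12}=1+O(\delta)$, bounded Lipschitz $(\xi,\zeta)$ satisfy the assumptions made at the outset. Using $\mathcal Dx=\delta^{3/2}\mathcal D\xi$ we arrive at (15). ∎

### 5.2 Periodic and Complex Solutions

For $\epsilon=0$, equation (15) conserves

$$
H=\tfrac12\zeta^2-(\xi+2)^2(\xi-1)(\xi-3).
$$

It has the homoclinic solution $\xi=-2+p$, where

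$$
p(\tau)=\frac{15}{4+\cosh\lambda\tau},\qquad\lambda=\sqrt{30},\qquad p''=f(p):=30p-24p^2+4p^3 .
$$

Along it $\xi$ vanishes exactly at $\tau=\pm\tau_*$. Each such pulse will be one double phase slip.

The effect of one pulse on another at delay $\ell$ is measured by $K(\ell)=\int p'(\tau-\ell)\,\mathcal Dp(\tau)\,d\tau$. We have $K=-\mathcal D(p*p)'$, and $p*p$ is smooth and exponentially decaying. Hence $K(\ell)=O(e^{-\lambda|\ell|/2})$ as $\ell\to-\infty$, and an integration by parts gives

$$
K(\ell)=-k_0\,\ell^{-5/2}(1+O(1/\ell))\quad(\ell\to+\infty),\qquad k_0=\tfrac32\Big(\int p\Big)^2 .\tag{17}
$$

Let $H_0=15\cdot60^2$. Define $\Lambda$ (as the large root), $\omega$ and $\nu$ by

$$
\omega=H_0e^{-\lambda\Lambda}=\kappa k_0\,\epsilon\,\Lambda^{-5/2},\qquad
\epsilon\Big(\nu\int p'^2-\kappa K(0)\Big)=-\tfrac34\,\omega .\tag{18}
$$

Then $\Lambda\sim\lambda^{-1}\ln(1/\epsilon)$, $e^{-\lambda\Lambda}\le\epsilon$, and $\nu$ is bounded.

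Given $(N_l)$, number the pulses consecutively by $j\in\mathbb Z$ and place them at times $\tau_j$, with $\tau_0=0$. We require the gap $\ell_j=\tau_j-\tau_{j-1}$ to lie in

$$
J_j=\begin{cases}[1.1\Lambda,\ 4\Lambda]&\text{if pulse }j\text{ opens a burst (long gap)},\\
[\Lambda,\ \Lambda+\lambda^{-1}\ln8]&\text{otherwise (short gap)}.\end{cases}
$$

Put $P(\tau)=\sum_jp(\tau-\tau_j)$.

**Proposition 4.** *For small $\epsilon$ and every sequence $(N_l)$, there are gaps $\ell_j\in J_j$ and a solution of (15) with $(\xi,\zeta)=(-2+P,P')+O(\epsilon)$. If $(N_l)$ is periodic, the solution can be chosen periodic.*

*Proof.* All estimates are uniform in $j$ and in the sequence.

*Step 1: solution on each gap.* Take any admissible gaps and any $w=(w_1,w_2)$ whose supremum norm and Lipschitz constant are at most $C_0\epsilon$. Put $(\xi,\zeta)=(-2+P,P')+w$ and

$$
q=f(P+w_1)-f'(P)w_1-P''+\epsilon(\nu\zeta-\kappa\mathcal D\xi)+e_2 .
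$$

The difference $f(P)-P''$ consists of products containing two distinct pulses, so it is $O(e^{-\lambda\Lambda})$. Thus $|q|+|e_1|\le C_1\epsilon$, with $C_1$ independent of $C_0$ once $\epsilon$ is small.

On each interval $[\tau_{j-1},\tau_j]$ solve

$$
\hat w_1'=\hat w_2+e_1,\qquad\hat w_2'=f'(P)\hat w_1+q,\qquad\hat w_2=0\ \text{at both ends}.\tag{19}
$$

This problem is uniquely solvable, with a bound in the supremum norm that is uniform for large $\Lambda$. Otherwise take solutions of norm one whose data tend to zero as $\Lambda\to\infty$, and center them at a maximum or at the nearby endpoint. A subsequence converges to a nonzero bounded solution of one of two problems. The first is $w''=30w$ on the line, which has none. The second is $w''=f'(p)w$ on a half-line with $w'(0)=0$. Its bounded solutions are multiples of $p'$, and these are excluded by $p''(0)=-18$.

The component $\hat w_1$ has a jump $\Delta_j=O(\epsilon)$ at $\tau_j$. Let $\chi(\tau)=1-\tau$ on $(0,1)$ and $\chi=0$ elsewhere, and define

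$$
w^{\rm new}=\hat w-\sum_j\Delta_j\,\chi(\tau-\tau_j)\,(1,0).
$$

For a fixed large $C_0$, the function $w^{\rm new}$ obeys the bounds imposed on $w$. If $w^{\rm new}=w$ and all $\Delta_j$ vanish, then $(\xi,\zeta)$ solves (15).

*Step 2: energy balance.* Evaluate $H$ along $(-2+P,P')+\hat w$, and let $E_j$ be its jump at $\tau_j$. At that time the second component is continuous and $\partial_\xi H=18+O(\epsilon)$. So $E_j=0$ if and only if $\Delta_j=0$.

Between the jumps, (19) gives

$$
H'=\epsilon P'(\nu P'-\kappa\mathcal DP)+O(\epsilon^2).
$$

At the midpoint of gap $j$ we have $P=60e^{-\lambda\ell_j/2}+O(\epsilon)$ and $P'=O(\epsilon)$. Hence $H=-H_0e^{-\lambda\ell_j}+O(\epsilon^{3/2})$ there.

Integrate $H'$ between the midpoints adjacent to $\tau_j$. The first factor $P'$, restricted to this interval, differs from $p'(\tau-\tau_j)$ by $O(\epsilon^{1/2})$ in $L^1(\mathbb R)$. Therefore

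$$
E_j=H_0\big(e^{-\lambda\ell_j}-e^{-\lambda\ell_{j+1}}\big)-\epsilon\Big(\nu\int p'^2-\kappa\sum_{j'}K(\tau_j-\tau_{j'})\Big)+O(\epsilon^{3/2}).
$$

Since $\epsilon^{3/2}=o(\omega)$, equations (17) and (18) give

$$
\frac{E_j}{\omega}=h_j-h_{j+1}+\frac34-\Gamma_j+o(1),\tag{20}
$$

where

$$
h_j=e^{-\lambda(\ell_j-\Lambda)},\qquad
\Gamma_j=\sum_{j'<j}\Big(\frac{\tau_j-\tau_{j'}}{\Lambda}\Big)^{-5/2}.
$$

For a long gap $h_j=o(1)$. For a short gap $h_j$ runs from $1$ to $\frac18$ as $\ell_j$ runs through $J_j$.

*Step 3: signs.* All gaps are at least $\Lambda$. Whatever the earlier gaps are, this gives the following bounds:

- If gap $j$ is short, then $1-o(1)\le\Gamma_j\le\sum_{N\ge1}N^{-5/2}<1.5$.
- If $\ell_j=1.1\Lambda$, then $\Gamma_j\ge1.1^{-5/2}>0.78$.
- If $\ell_j=4\Lambda$, then $\Gamma_j\le\sum_{N\ge4}N^{-5/2}<\frac18$. If in addition gap $j+1$ is short, then $\Gamma_{j+1}<\frac98$.

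Assign a mismatch $\tilde E_j$ to each gap as in the table. Its values at the ends of $J_j$ follow from (20), up to $o(1)$.

| gap $j$ | $\tilde E_j$ | $\tilde E_j/\omega$ at left end | $\tilde E_j/\omega$ at right end |
|---|---|---|---|
| long, before a burst of one | $E_j$ | $<-0.03$ | $>5/8$ |
| long, before a burst of two | $E_j+E_{j+1}$ | $<-0.28$ | $>1/4$ |
| short | $-E_j$ | $<-1/4$ | $\ge1/8$ |

Thus $\tilde E_j$ is negative at the left end of $J_j$ and positive at the right end, for all values of the other unknowns. If all $\tilde E_j$ vanish, so do all $E_j$.

*Step 4: fixed point.* Regard $w$ as a function of the piecewise linear time that takes the value $j$ at $\tau_j$. Its Lipschitz bound on $[j-1,j]$ is then $C_0\epsilon\ell_j$, which is a jointly convex condition on $(\ell,w)$. The admissible pairs $(\ell,w)$ form a compact convex set, under coordinatewise convergence of $\ell$ and locally uniform convergence of $w$.

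Map $w$ to $w^{\rm new}$, and map $\ell_j$ to the point of $J_j$ nearest to $\ell_j-\tilde E_j$. With $w^{\rm new}$ read in the piecewise linear time and $C_0$ large enough to absorb the bounded ratios of admissible gaps, this maps the set into itself. To make that explicit: (19) and the definition of $w^{\rm new}$ give a Lipschitz bound $C_2\epsilon\Lambda$ on $[j-1,j]$, with $C_2$ independent of $C_0$, and every new gap is at least $\Lambda$. So $C_0\ge C_2$ suffices.

The map is continuous by Proposition 3. By the Schauder-Tychonoff theorem it has a fixed point. The signs in Step 3 prevent any $\ell_j$ from being an endpoint there, so all $\tilde E_j$ vanish and we have a solution.

For a periodic sequence, restrict to the pairs $(\ell,w)$ with the corresponding period in the pulse index. They form a closed convex subset that the map preserves. ∎

### 5.3 Localized Chaos

*Proof of the Theorem.* Take $\nu$ from (18) and the open ball of coefficients from Proposition 3. Its image under $b\mapsto|b|$ is the required open set. Stability of the standing wave was shown in section 4.1. Proposition 4 and (10) provide a solution for each sequence.

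Let $A_0$ be the value of $A$ for $Z=Z_0$. Statement 3 follows from $\|\Phi\|+\|y\|_\infty\lesssim\delta$ and the definition of $\mathcal X$. For $A_T$ we also use (14) and $y_T=O(\delta^2)$.

The zeros of $A$ are those of

$$
\tilde A=e^{-i\phi}A=(R_1-I_2)+i(I_1+R_2).
$$

By (12) and (14) the following estimates hold.

- $R=(t,0)+O(\delta)$, together with its $X$-derivative, and $R$ is odd.
- On $|X|\le1$ we have $I=yS+O(\delta^2)$, together with its $X$-derivative. Here we use $n=O(\delta^2)$, which holds because $n=0$ for $y=s=0$ and $\|D_y\Phi\|\lesssim\delta$.
- On $|X|\le1$ the time derivatives of $R$ and $I-yS$ are $O(\delta^3)$.

So $\operatorname{Re}\tilde A$ has a single zero $X_0(T)=O(\delta)$. Its slope there is $1+O(\delta)$, and $dX_0/dT=O(\delta^2)$. Since $y_1=x+z$ with $z=O(\delta^2)$ and $z_T=O(\delta^3)$, along this curve

$$
\operatorname{Im}\tilde A=\delta\,(\xi+O(\delta)),\qquad
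\frac{d}{dT}\operatorname{Im}\tilde A=\delta^2(\zeta+O(\delta)).
$$

By Proposition 4 there are exactly two zeros per pulse, at $\delta T=\tau_j\pm\tau_*+o(1)$, and no others. The Jacobian at a zero is $\partial_X\operatorname{Re}\tilde A$ times the derivative just computed. It is nonzero and has opposite signs at the two zeros. This proves statement 1. Statement 2 follows from the choice of the $J_j$ and from the fact that $\Phi$ commutes with time shifts.

The solutions and their first derivatives are uniformly bounded, so their time shifts have compact closure. It remains to count orbits. We have

$$
\operatorname{Im}A(0,T)=\delta(-2+P(\delta T)+O(\epsilon)).
$$

Suppose that two solutions, each with a burst opening at $T=0$, differ at $X=0$ by less than $\delta/2$ throughout a time interval starting at $T=0$. On that interval each pulse of either solution is within $O(1)$, in $\tau$, of a pulse of the other. Their gaps then agree up to $O(1)$. Long and short gaps differ by at least $\Lambda/10-O(1)$, so their burst lengths agree as well.

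A burst and the following gap last at most $(5\Lambda+O(1))/\delta$. The $2^N$ words of length $N$ therefore give $2^N$ orbits that separate by a fixed amount within the time $6N\Lambda/\delta$. This is the entropy bound. ∎

## 6. Conclusions and Discussion

We have proved that the amplitude equations for parametrically excited waves have periodic and chaotic sequences of double phase slips, confined to one location in an infinite system. This holds for an open set of coefficients, with any prescribed sequence of burst lengths. Localized chaos of this kind, seen in [3,4] in simulations of finite length and duration, thus exists for all time and without boundaries.

The proof also identifies an origin of double phase slips. At the point (3) the mode that carries the amplitude through zero has a Jordan block. The core therefore has inertia, overshoots and returns. The group velocity makes the two directions inequivalent and selects a homoclinic loop that crosses zero twice. The background need not be Eckhaus unstable. Nor is it necessary to force Benjamin-Feir unstable waves, the candidates suggested in [3], since here $1+c_id_i/(c_rd_r)=2+O(\delta)$.

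Phase diffusion enters in a way that differs from [3], where it explains the coexistence of two domains. Here it makes a core with two variables chaotic. Each double phase slip shifts the phase next to the core, and the disturbance relaxes algebraically. By (20), a sufficiently long wait allows the next double phase slip to trigger a second one. A shorter wait leaves it single.

The result has the following limits.

- The coefficients are not those simulated in [3]. In particular $a_r>0$, as in the later simulations [5], so the theorem does not cover the Faraday experiment.
- The slips occur at one site and the core oscillation is small. We do not obtain the wide chaotic domains of [3] or justify their effective phase equation.
- We do not show that the chaotic set attracts nearby solutions.

Whether (15) has an attracting chaotic regime, and whether many such cores can combine into extensive chaos as the solitons do in [7], remain open.
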